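\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Singular lensing from space-time defects without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude for the scattering of a neutral particle on a spherical global monopole diverges on a ring (``singular lensing''). We extend this effect, with no expansion in the deficit, to conical space-times over a non-round two-sphere of curvature $1\le K<4$ (deficit) or $0<K<1$ (surplus), with any compact core. The class contains global monopoles of every topological charge. We prove that the ring is a smooth simple closed curve, whose mean length measures the charge of a weak defect. We then obtain the wave at a finite distance $r$, with an error $O((\omega r)^{-1/2})$ that is uniform across the ring, the caustics and the no-defect limit. Away from caustics, the contribution of the ring to the wave is only of order $(\omega r)^{-1/4}$. Finally, we derive an exact optical theorem with no adjustable cut-off. The cross section at angular distance greater than $\vartheta$ from the ring grows as $\pi/(4\omega^2\vartheta^2)$ for all these defects, and its finite part, added to the absorption cross section, is a geometric quantity independent of the core.
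\end{abstract}
\maketitle

\section{Introduction}

A global monopole affects the geometry at all distances from its core. The energy density of its Goldstone fields falls off only as $1/r^2$, and the surrounding space is a cone with a solid angle deficit~\cite{bv}. In the spherically symmetric case every ray that misses the core is bent by the same angle, whatever its impact parameter. Mazur and Papavassiliou~\cite{mazur} found the quantum counterpart of this fact: the scattering amplitude of a massless scalar diverges on a ring. Moving defects, fermions and general boundary conditions at the apex were treated in \cite{lousto,ren,pitelli}.

Mavromatos and Papavassiliou~\cite{mp} named the effect singular lensing and showed, for a small deficit, that it survives a regularization of the Legendre series. They recovered flat space by means of a prescription for $\delta(0)$, and they fixed a second cut-off by postulating the optical theorem. Recently Ribeiro, Carvalho and Furtado~\cite{rcf} removed the expansion in the deficit and added a rigid core. Like Puszkarz~\cite{pusc}, they concluded that the total cross section is infinite and that the optical theorem cannot assign it a value. All these works rely on spherical symmetry, and they describe the ring at infinite distance.

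There is also a mathematical literature on cones, on which we shall draw. The scattering matrix of a cone is a wave propagator on its angular section, evaluated at ``time'' $\pi$~\cite{ct,smysh,yang}. Melrose and Zworski~\cite{mz} described the general microlocal structure of this matrix and of the scattering states; in particular, the singularities lie at the end points of geodesics of length $\pi$. For conical obstacles, the field near a non-degenerate singular direction is known to involve a parabolic cylinder function~\cite{shanin}. Bounds on the partial wave sum at finite distance were obtained in the absence of conjugate points in \cite{jz}, and for round cones, together with its growth on the axis, in \cite{taira}.

The purpose of the present work is threefold. First, we determine the ring of a defect with no symmetry. We prove that it has neither cusps nor self-intersections, give the cross section near it, Eq.~(\ref{law}), and relate its length to the topological charge, Eq.~(\ref{length}). Second, we derive one explicit formula, Eq.~(\ref{uniform}), for the wave at finite distance. It holds in all directions, including the regime where the ring and the caustics merge as the defect is switched off. Third, we prove an exact optical theorem, Eq.~(\ref{optical}), which replaces the one postulated in \cite{mp}. To our knowledge the last two results are new even for the spherical monopole. As in \cite{mp}, we consider a massless, minimally coupled scalar and neglect the $1/r$ tail due to the mass of the core.

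The article is organized as follows. Section~\ref{sec:models} describes the defects. In section~\ref{sec:scatt} we set up the scattering problem and construct the representation on which the rest depends. Section~\ref{sec:ring} deals with the ring, section~\ref{sec:finite} with finite distances and the no-defect limit, and section~\ref{sec:optical} with the optical theorem. We conclude in section~\ref{sec:concl}.

\section{Systems inducing non-spherical defects\label{sec:models}}

\subsection{The conical space-time}

Outside a core of radius $r_c$ we take
\be\label{metric}
ds^2=-dt^2+dr^2+r^2\,h\,,
\ee
where $h$ is a smooth metric on $S^2$, with Gauss curvature $K$, area element $dA$ and total area $\mathcal A$. The Einstein equations require an energy density and a radial tension both equal to $(K-1)/(8\pi G_Nr^2)$, and no tangential stress. The null energy condition is therefore $K\ge1$. By the Gauss--Bonnet theorem, the solid angle deficit is
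\be\label{gb}
4\pi-\mathcal A=\int (K-1)\,dA\,.
\ee
We consider the two classes
\be\label{class}
\begin{array}{ll}
\text{deficit:}& 1\le K<4,\ \text{with $K=1$ at isolated points at most};\\
\text{surplus:}& 0<K<1 .
\end{array}
\ee
Sections~\ref{sec:scatt}, \ref{sec:unif} and \ref{sec:nodef} need only $0<K<4$. The space-time of \cite{mp} has $h=b^2h_0$, with $h_0$ the unit sphere and $K=b^{-2}$. It belongs to (\ref{class}) for all $b>1/2$, $b\neq1$.

\subsection{Global monopoles of higher charge}

Far from the core, the Higgs triplet is $\eta\,n^a$, with $\eta$ the vacuum expectation value and $n$ a unit vector that depends on the angles. Let $n$ be the map $Z\mapsto Z^N$ in stereographic coordinates (compare \cite{gibbons}), and put $h=e^{2\Phi}h_0$. The map is conformal, so it solves the field equation and has no tangential stress. The remaining Einstein equation is
\be\label{liouville}
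1-\nabla_0^2\Phi-e^{2\Phi}=\epsilon\,\mathcal E\,,\qquad
\mathcal E=N^2\,\frac{|Z|^{2N-2}(1+|Z|^2)^2}{(1+|Z|^{2N})^2}\,,\qquad \epsilon=8\pi G_N\eta^2 ,
\ee
whose left-hand side equals $(K-1)e^{2\Phi}$. The source is even under the antipodal map, and the linearized operator $-\nabla_0^2-2$ is invertible on even functions. The implicit function theorem thus gives a smooth solution for small $\epsilon$. It lies in the deficit class, since $\mathcal E$ vanishes only at the poles, and
\be\label{charge}
\mathcal A=4\pi(1-N\epsilon)\,.
\ee
For $N\ge2$ it is not spherical. We do not discuss its stability.

\subsection{Anisotropic vacua}

Every $h$ with $K>1$ also occurs at unit charge. Take a sigma model whose vacuum manifold is $S^2$ with the metric $(K-1)h/(8\pi G_N)$. The identity map is conformal and has exactly the stress tensor required by (\ref{metric}).

\section{Quantum scattering on a general cone\label{sec:scatt}}

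\subsection{Partial waves and the core}

Let $\hat\nu^2=-\nabla_h^2+\frac14$, with eigenvalues $\nu_n^2$, $\nu_n\ge\frac12$, and real orthonormal eigenfunctions $Y_n$. We write the field as $e^{-i\omega t}\Psi(r,y)$, $y\in S^2$, and set $x=\omega r$. In the absence of a core, the regular wave arriving from the direction $p\in S^2$ is
\be\label{psi0}
\Psi_0=4\pi e^{i\pi/4}\sqrt{\frac{\pi}{2x}}\;\sum_n e^{-i\pi\nu_n/2}\,{\rm J}_{\nu_n}(x)\,Y_n(y)Y_n(p)\,,
\ee
with ${\rm J}_\nu$ the Bessel function. For $h=h_0$ this is the plane wave $e^{-ix\cos d}$, where $d=d(p,y)$ denotes the distance on the sphere. Mode by mode, as $r\to\infty$,
\be\label{f0}
\Psi_0\to\frac{2\pi i}{\omega}\,\delta_p(y)\,\frac{e^{-i\omega r}}{r}+f_0(y)\,\frac{e^{i\omega r}}{r}\,,\qquad
f_0=\frac{2\pi}{\omega}\,U(\pi-i0,y)\,,
\ee
where
\be\label{U}
U(s,y)=\sum_n e^{-is\nu_n}\,Y_n(y)Y_n(p)\,,\qquad {\rm Im}\,s<0\,.
\ee
This is the formula of \cite{ct,smysh,yang}. The function $U$ solves $(\partial_s^2+\hat\nu^2)U=0$. In the round case, $b^2f_0$ is the amplitude of \cite{mp} without its forward $\delta$-function; the factor $b^2$ reflects our normalization to unit incident intensity (see also \cite{rcf}).

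The core may be any linear, time-independent scatterer, absorbing or not. We use only that for $r>r_c$ the wave is $\Psi=\Psi_0+\Psi_c$, where $\Psi_c$ is smooth and outgoing:
\be
\Psi_c=\sum_n f_{c,n}\,k_n(r)\,Y_n(y)\,,\qquad k_n\propto r^{-1/2}H^{(1)}_{\nu_n}(\omega r)\,,\qquad k_n\to e^{i\omega r}/r\,.
\ee
At fixed $r$, $|k_n|$ grows faster than any power of $\nu_n$. Hence $f_c=\sum f_{c,n}Y_n$ is smooth. Moreover $r|k_n|$ does not increase with $r$ (\cite{watson}, \S13.74), so $\Psi_c=O(1/r)$ uniformly in $y$.

The full amplitude is $f=f_0+f_c$, and $d\sigma=|f|^2dA$. The incoming coefficient of the $n$th mode has modulus $|f_{0,n}|$. The net inward flux therefore gives the absorption cross section
\be\label{abs}
\sigma_{\rm abs}=\sum_n\left(|f_{0,n}|^2-|f_n|^2\right)=-2\,{\rm Re}\int f_0f_c^*\,dA-\int|f_c|^2dA\,,
\ee
where the first integral is the action of a distribution on a smooth function.

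\subsection{A Huygens representation\label{sec:huygens}}

Let $\gamma_\phi(\xi)$ be the geodesic of $h$ that leaves $p$ at the angle $\phi$, parametrized by arc length. A prime will denote $\partial_\xi$. The Jacobi field $J(\xi,\phi)$ is defined by
\be\label{jacobi}
J''+KJ=0\,,\qquad J(0)=0\,,\quad J'(0)=1\,,
\ee
and $h=d\xi^2+J^2d\phi^2$ wherever $J\ne0$. Klingenberg's theorem~\cite{ce} states that a positively curved two-sphere has injectivity radius $\iota\ge\pi/\sqrt{K_{\max}}$. We may thus fix $0<\delta<\pi/8$ with $\pi/2+4\delta<\iota$.

For $|{\rm Re}\,s|<\iota$, the function $U$ is singular only at $s=\pm d$, where it has the Hadamard expansion~\cite{horm,zelditch}
\be\label{hadamard}
U\sim\frac{is}{2\pi}\sum_{k\ge0}u_k(y)\,(d^2-s^2)^{k-3/2}\,,\qquad u_0=\sqrt{d/J}\,,
\ee
with real smooth $u_k$.\footnote{The real part of (\ref{hadamard}) on the real axis is the classical expansion of $\cos s\hat\nu$. The rest follows because a holomorphic function of tempered growth whose real part is $C^{m+1}$ on a boundary interval is $C^m$ up to that interval.} The symbol $\sim$ means that, when enough terms are kept, the remainder has any prescribed number of continuous derivatives up to the real $s$ axis.

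We need $U$ up to $s=\pi$, beyond the points where the geodesics focus. We use a standard oscillatory integral construction~\cite{horm}, with the phase suggested by Huygens' principle. Regard $q_\phi=\gamma_\phi(\pi/2)$ as a secondary source. Let $(\rho,\chi)$ be polar coordinates about $q_\phi$, with $h=d\rho^2+j^2d\chi^2$ and with $\chi=0$ along the continuation of $\gamma_\phi$. Put
\be
\psi(y,\phi)=\frac\pi2+\rho\,,\qquad J_*(\phi)=J(\pi/2,\phi)>0\,.
\ee
The first variation of distance gives $\partial_\phi\psi=-J_*\sin\chi$. At $\chi=0$ we have $y=\gamma_\phi(\psi)$, and keeping $y$ fixed requires $J\,d\phi+j\,d\chi=0$. Hence
\be\label{hessian}
\partial_\phi^2\psi=J_*\,J(\psi,\phi)/j\qquad\text{at }\chi=0\,.
\ee

We shall show that, for ${\rm Re}\,s$ in the interval $I=(\pi/2+\delta,\,\pi+2\delta)$, $U$ differs by a smooth function from
\be\label{W}
W=-\frac{i}{4\pi^2}\oint d\phi\int_0^\infty\! d\lambda\;\lambda\,e^{i\lambda(\psi-s)}A(y,\phi,\lambda)\,.
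\ee
Here $A$ has the large-$\lambda$ expansion $\sum_k(i\lambda)^{-k}A_k$, with real coefficients satisfying
\be\label{Ak}
A_0=\beta(\chi)\sqrt{J_*/j}\,,\qquad \left(2\partial_\rho+\partial_\rho\ln j\right)A_k=\hat\nu^2A_{k-1}\,.
\ee
The cut-off $\beta$ equals $1$ near $\chi=0$, and all $A_k$ vanish in a fixed neighbourhood of $\chi=\pi$. At each order $k\ge1$ we are free to add $c_k(\phi)\,\beta/\sqrt j$ to $A_k$. Having solved (\ref{Ak}), we multiply all $A_k$ by a smooth function of $\psi$ that equals $1$ on $I$ and is supported in $(\pi/2,\pi+3\delta)$.

Equations (\ref{Ak}) say that $(\hat\nu^2-\lambda^2)(e^{i\lambda\psi}A)$ decreases faster than any power of $\lambda$ where $\psi\in I$. Consequently $(\partial_s^2+\hat\nu^2)W$ is smooth for $s\in I$. Integration by parts in $\lambda$ and $\phi$ shows that $W$ can be singular only where $\psi=s$ and $\chi=0$, that is, at the points $y=\gamma_\phi(s)$.

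Consider a ray $y=\gamma_\phi(\xi)$ with $J(\xi,\phi)\neq0$. By (\ref{hessian}) and the method of stationary phase, its contribution to $\oint e^{i\lambda\psi}A\,d\phi$ is $\sqrt{2\pi/(\lambda|J|)}\,e^{i\lambda\xi\pm i\pi/4}$ times a series in $1/(i\lambda)$ with real coefficients and leading term $1$. The sign is that of $J$. We now use
\be\label{gamma}
\int_0^\infty\lambda^{1/2}e^{i\lambda z}d\lambda=\frac{\sqrt\pi}{2}\,e^{3\pi i/4}z^{-3/2}\,,\qquad{\rm Im}\,z>0\,,
\ee
and the fact that each factor $1/(i\lambda)$ amounts to an integration in $z$. The ray then contributes to $W$ the singular series
\be\label{ray}
\frac{\mu}{4\sqrt2\,\pi\sqrt{|J|}}\sum_{k\ge0}a_k(\xi,\phi)\,(\xi-s)^{k-3/2}\,,\qquad
\mu=\begin{cases} i,& J>0,\\ 1,&J<0,\end{cases}
\ee
with real $a_k$ and $a_0=1$. Inserting (\ref{ray}) in the wave equation gives
\be\label{transport}
(2k-3)\,a_k'=|J|^{1/2}\,\hat\nu^2\!\left(|J|^{-1/2}a_{k-1}\right).
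\ee

For $\pi/2+\delta<s<\pi/2+4\delta$, each singular point is reached by a single ray, with $\xi=d$ and $J>0$. There (\ref{hadamard}), re-expanded in powers of $d-s$, also has the form (\ref{ray}), with real coefficients that obey (\ref{transport}) and with the same leading term. The free function $c_k$ shifts $a_k$ by a non-zero multiple of $c_k$ and leaves the earlier coefficients unchanged. We choose the $c_k$ in turn so that the two series agree at $\xi=\pi/2+2\delta$. By (\ref{transport}) they then agree throughout this range of $s$.

Thus $U-W$ is smooth for a range of times, and it solves the wave equation with a smooth source. It is therefore smooth on $I\times S^2$ and, being holomorphic in $s$, smooth up to this set from ${\rm Im}\,s<0$. This proves the representation. Every step depends smoothly on $h$, so the remainders are uniform over smooth compact families of metrics with $0<K<4$.

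\section{Differential cross section and the lensing ring\label{sec:ring}}

\subsection{The ring is a simple curve}

By the preceding section, $f$ is smooth outside the set
\be
\Gamma=\{\gamma_\phi(\pi):\ 0\le\phi<2\pi\}\,.
\ee
We now show that, in both classes (\ref{class}), $\Gamma$ is a smooth simple closed curve. For a surplus this is immediate, because $\iota>\pi$; in that case $J(\pi)>0$.

For a deficit, define the angle $\Theta$ by $\tan\Theta=J/J'$ and $\Theta(0)=0$. It obeys $\Theta'=\cos^2\Theta+K\sin^2\Theta$, so it increases with $K$. For constant $K$ it reaches $n\pi/2$ at $\xi=n\pi/(2\sqrt K)$. Comparison with $K=1$ and $K=4$ yields
\be\label{prufer}
\frac\pi2<\Theta(\pi/2)<\pi\,,\qquad \pi<\Theta(\pi)<2\pi\,.
\ee
Hence $J(\pi)<0$, and $\Gamma$ has no cusps. Since $p$ is arbitrary, every geodesic has a conjugate point before length $\pi$, so every shortest geodesic has length less than $\pi$.

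Suppose that two different geodesics of length $\pi$ run from $p$ to the same point $y$. Their midpoints $q$ and $\tilde q$ are distinct, and both lie at distance $\pi/2$ from $p$ and from $y$, because $\iota>\pi/2$. Let $c(u)$, $0\le u\le l<\pi$, be a shortest geodesic from $q$ to $\tilde q$. For $K\ge1$, Toponogov's theorem~\cite{ce} gives
\be
\sin l\,\cos d(p,c(u))\le\sin(l-u)\cos d(p,q)+\sin u\,\cos d(p,\tilde q)=0\,,
\ee
and likewise with $y$ in place of $p$. The curve $c$ thus stays at distance at least $\pi/2$ from both points. The two distance functions have opposite gradients at $q$, so both their derivatives along $c$ vanish at $u=0$. The second derivative of $d(p,c(u))$ is then $J'/J$ at $\xi=\pi/2$, which is negative by (\ref{prufer}). This is a contradiction, and $\Gamma$ is simple.

The geodesic curvature of the ring is $\kappa=J'(\pi)/J(\pi)$. The same comparison shows that $\kappa$ never vanishes if $1/4<K<9/4$, so the ring of a weak defect is convex. The bound $K<4$ cannot be relaxed, since for the round metric with $K=4$ the ring collapses to the point $p$.

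\subsection{The cross section near the ring}

We may now use $\phi$ and $\Delta=\xi-\pi$ as coordinates in a collar around $\Gamma$. There $|\Delta|$ is the distance from $\Gamma$, and $dA=|J|\,d\Delta\,d\phi$. From (\ref{f0}) and (\ref{ray}),
\be\label{fring}
f\sim\frac{\mu}{2\sqrt2\,\omega\sqrt{|J|}}\sum_{k\ge0}a_k\,(\Delta+i0)^{k-3/2}+f_{\rm reg}\,,
\ee
with $\mu=1$ for a deficit and $\mu=i$ for a surplus. The core enters only through the smooth term $f_{\rm reg}$. It follows that
\be\label{law}
\frac{d\sigma}{dA}\simeq\frac{1}{8\omega^2|J|\,|\Delta|^3}\,,\qquad
\frac{d\sigma}{d\Delta\,d\phi}=\frac{1+2a_1\Delta+O(|\Delta|^{3/2})}{8\omega^2|\Delta|^3}\,.
\ee
The amplitude diverges at every point of the ring, and $a_1$ measures the skewness of the peak.

In the round case $|J(\pi)|=b\,|\sin(\pi/b)|$ and $\kappa=b^{-1}\cot(\pi/b)$, and (\ref{law}) reduces to the result of \cite{mazur,mp}. To find $a_1$, put $\lambda_\ell=(\ell+\frac12)/b$. If $\nu$ is replaced by $\lambda_\ell$, the Legendre generating function sums (\ref{U}) to
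\be\label{Ub}
U_b(s,d)=\frac{i\sin(s/b)}{2\pi b^2\,[2\cos(s/b)-2\cos(d/b)]^{3/2}}\,,
\ee
for which $a_1=-\kappa/4$. The true eigenvalues give $e^{-is\nu}=e^{-is\lambda_\ell}[1+is(K-1)/(8\lambda_\ell)+\dots]$, and $1/\lambda_\ell$ acts as $-i\int ds$. Therefore
\be\label{a1round}
a_1=\tfrac14\left[\pi(K-1)-\kappa\right]\qquad\text{(round case).}
\ee

\subsection{Length of the ring and topological charge}

Consider a deficit, and let $L=\oint|J(\pi,\phi)|\,d\phi$ be the length of $\Gamma$. The integral form of (\ref{jacobi}) is
\be\label{volterra}
J(\xi)=\sin\xi-\int_0^\xi\sin(\xi-u)\,(K-1)\,J(u)\,du\,.
\ee
It shows that $J\le\sin\xi$ up to the first zero of $J$. From there to $\xi=\pi$ we have $J\le0$, by (\ref{prufer}). Inserting $J\le\sin\xi$ back into (\ref{volterra}), we obtain on $[0,\pi]$
\be
\sin\xi-\tfrac12(K_{\max}-1)(\sin\xi-\xi\cos\xi)\le J\le\sin\xi\,.
\ee
We use these bounds in $|J(\pi)|=\int_0^\pi(K-1)J\sin\xi\,d\xi$ and average over the direction of incidence, with the measure $dA/\mathcal A$. The geodesic flow preserves $dA\,d\phi$. By (\ref{gb}), the integral of $K(\gamma_\phi(\xi))-1$ over $p$ and $\phi$ is thus $2\pi(4\pi-\mathcal A)$ for every $\xi$. The remaining integral is elementary and gives
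\be\label{length}
1-\frac34\,(K_{\max}-1)\;\le\;\frac{\mathcal A\,\langle L\rangle}{\pi^2\,(4\pi-\mathcal A)}\;\le\;1\,.
\ee
For the monopoles of section~\ref{sec:models}, Eq.~(\ref{charge}) then implies $\langle L\rangle=\pi^2N\epsilon\,[1+O(\epsilon)]$. To leading order, the mean length of the ring is quantized in units of $8\pi^3G_N\eta^2$.

An individual ring can be far from circular even when $\epsilon$ is tiny. Take $N=2$ and $p$ on the equator. To first order $|J(\pi)|=\epsilon\int_0^\pi\mathcal E\sin^2\xi\,d\xi$. Along the equator $\mathcal E=4$, and $|J|=2\pi\epsilon$. Along the ray through a pole $\mathcal E=4\cos^2\xi/(1+\sin^2\xi)^2$, and $|J|=(3\sqrt2-4)\pi\epsilon$. The coefficient of the singularity in $d\sigma/dA$ differs between these two points by the factor $4+3\sqrt2\simeq8.2$.

\section{Finite distances and the ``no-defect'' limit\label{sec:finite}}

\subsection{A uniform formula for the wave\label{sec:unif}}

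The limit (\ref{f0}) was taken mode by mode, and does not give the intensity seen by an observer at finite $r$. To obtain it we start from Schl\"afli's integral (\cite{watson}, \S6.2) in the form $2\pi e^{-i\pi\nu/2}{\rm J}_\nu(x)=\int_{\mathcal C}e^{-ix\cos s-i\nu s}ds$. It turns (\ref{psi0}) into
\be\label{contour}
\Psi_0=\sqrt{\frac{2\pi}{x}}\;e^{i\pi/4}\int_{\mathcal C}e^{-ix\cos s}\,U(s,y)\,ds\,.
\ee
For $x\ge1$ we take $\mathcal C$ to be the broken line $-i\infty\to-i/x\to\pi-i/x\to\pi-i\infty$. On it the series (\ref{U}) converges absolutely, and $|e^{-ix\cos s}|\le e^{\sinh1}$. Hence \emph{any part of $U$ whose modulus has a uniformly bounded integral along $\mathcal C$ contributes only $O(x^{-1/2})$}. This applies in particular to the tails ${\rm Im}\,s<-1$, where $U$ decays exponentially.

Let $\zeta(\xi)$ be a smooth function equal to $1$ for $\xi\le\pi/2+2\delta$ and to $0$ for $\xi\ge\pi/2+3\delta$. On the rest of the contour we have
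\be\label{split}
U=\zeta(d)\sqrt{\frac{\sin d}{J}}\;U_1(s,d)+\frac{i}{4\pi^2}\oint d\phi\,[1-\zeta(\psi)]\left[\frac{A_0}{(s-\psi)^2}+\frac{A_1}{s-\psi}\right]+R\,.
\ee
Here $U_1$ is (\ref{Ub}) with $b=1$, and $|R|$ is bounded by a constant times $|s-d|^{-1/2}+\oint|s-\psi|^{-1/2}d\phi$, the integral being over the support of $A$.

To see this for ${\rm Re}\,s\le\pi/2+3\delta/2$, apply (\ref{hadamard}) to both $U$ and $U_1$ and use $|s|\le|d+s|$; the $\phi$ integral in (\ref{split}) is bounded in this range. For larger ${\rm Re}\,s$, insert $1=\zeta(\psi)+[1-\zeta(\psi)]$ in (\ref{W}). The first piece involves only rays shorter than $\iota$. By stationary phase it has the same leading singularity as the first term of (\ref{split}). In the second piece, the $\lambda$ integrals of $A_0$ and $A_1$ give the two poles, and the remainder is at most logarithmic. It follows that $R$ contributes $O(x^{-1/2})$ to $\Psi_0$.

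The function $U_1$ belongs to flat space, so in (\ref{contour}) it gives exactly $e^{-ix\cos d}$. In the pole terms we put $v=\cos(s/2)$ and $v_0=\cos(\psi/2)$, so that $e^{-ix\cos s}=e^{ix}e^{-2ixv^2}$. Up to bounded multiples of $ds$,
\be
\frac{ds}{s-\psi}=\frac{dv}{v-v_0}\,,\qquad
\frac{ds}{(s-\psi)^2}=-\frac12\sin\frac\psi2\;\frac{dv}{(v-v_0)^2}\,,
\ee
the second relation being the $\psi$ derivative of the first. Restoring the tails in the $v$ integrals changes them by $O(1/x)$, as one integration by parts shows. The image of $\mathcal C$ can then be deformed to the real axis, traversed from right to left and above $v_0$. Writing $(v-v_0+i0)^{-1}=-i\int_0^\infty e^{i\lambda(v-v_0)}d\lambda$ and performing the Gaussian integral, we find
\be\label{pole}
\int\frac{e^{-2ixv^2}\,dv}{v-v_0}=2\sqrt\pi\,e^{i\pi/4}F_0\big(\sqrt{2x}\,v_0\big)\,,\qquad
F_a(w):=\int_0^{\infty e^{i\pi/4}}\!\!u^a\,e^{iu^2-2iwu}\,du\,.
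\ee
The Fresnel function $F_0(w)=e^{-iw^2}\int_{-\infty}^we^{iu^2}du$ is bounded for real $w$, so the simple pole also contributes $O(x^{-1/2})$. The double pole is the $v_0$ derivative of (\ref{pole}), and involves
\be
\mathcal G(w):=\frac{dF_0}{dw}=1-2iwF_0(w)=-2iF_1(w)\,.
\ee
Collecting the factors, we arrive at
\begin{align}\label{uniform}
\Psi_0={}&\zeta(d)\sqrt{\frac{\sin d}{J}}\;e^{-ix\cos d}\nonumber\\
&+e^{ix}\oint\frac{d\phi}{2\pi}\,[1-\zeta(\psi)]\,A_0\,\sin\frac\psi2\;\,\mathcal G\Big(\sqrt{2x}\,\cos\frac\psi2\Big)+O(x^{-1/2})\,,
\end{align}
with $A_0$ given by (\ref{Ak}). The error is uniform in $x\ge1$, in $y$, and in $h$ over smooth compact families with $0<K<4$. No assumption has been made about the caustics, and the family may pass through flat space. A fixed core adds only $O(1/r)$.

\subsection{The brightness of the ring}

Consider a point of $\Gamma$ that does not lie on a caustic, meaning that $J\ne0$ for all rays of length $\xi\le\pi$ that reach it. There are finitely many such rays, and nearby $U$ is the sum of their contributions (\ref{ray}) and a smooth function. Only the terms with $k=0$ fail to be integrable along $\mathcal C$. The same change of variable, with (\ref{gamma}) in place of the pole, gives
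\be\label{profile}
\Psi_0=e^{ix-3\pi i/4}\Big(\frac2x\Big)^{1/4}\sum_{\rm rays}\mu\,\sqrt{\frac{\sin(\xi/2)}{\pi|J|}}\;F_{1/2}\Big(\sqrt{2x}\,\cos\frac\xi2\Big)+O(x^{-1/2})\,.
\ee
Here $F_{1/2}$ is a parabolic cylinder function, as for conical obstacles~\cite{shanin}.

For $w\to+\infty$ one has $F_{1/2}\simeq\sqrt{\pi w}\,e^{i\pi/4-iw^2}$, so a ray with $\xi<\pi$ yields a geometrical image of intensity $\sin\xi/|J|$. The ray with $\xi=\pi+\Delta$ has $w\simeq-\Delta\sqrt{x/2}$. Its term in (\ref{profile}) reproduces the leading term of (\ref{fring}) for $\Delta\gg x^{-1/2}$, whereas on the ring itself its modulus is
\be\label{contrast}
\frac{\Gamma(3/4)}{2\sqrt{\pi|J|}}\,\Big(\frac{2}{\omega r}\Big)^{1/4}.
\ee
The ring is thus the place where an image fades away, in a layer of angular width $(\omega r)^{-1/2}$. The amplitude $f$ diverges there because the outgoing wave decays as $r^{-1/4}$ instead of $r^{-1}$.

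For the spherical monopole with $1/2<b<1$, one other ray reaches the ring, with $\xi=(2b-1)\pi$. On the forward axis, on the other hand, $\psi=\pi b$ and $A_0=1$ for all $\phi$. Equations (\ref{profile}) and (\ref{uniform}) give, as $r\to\infty$,
\be\label{ringaxis}
|\Psi|^2_{\rm ring}\to\frac{|\sin2\pi b|}{b\,|\sin(\pi/b)|}\,,\qquad
|\Psi|^2_{\rm axis}\simeq2\pi\,\omega r\,\sin^2\pi b\,.
\ee
For a weak deficit the limiting intensity on the ring is just twice the incident one. The bright region is the axis, where the power of $\omega r$ agrees with \cite{taira}.

\subsection{The ``no-defect'' limit\label{sec:nodef}}

We now omit the core and let $h=h_0+\epsilon h_1+\dots$ be any smooth family. Denote by $\bar p$ the antipode of $p$, by $\mathbf y$ normal coordinates of $h_0$ at $\bar p$, and by $\mathbf n_\phi$ the direction in which the unperturbed $\gamma_\phi$ arrives there. Since the length of a geodesic is stationary,
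\be
\psi=\pi+\mathbf y\cdot\mathbf n_\phi-\epsilon\,g(\phi)+O(\epsilon^2+\mathbf y^2)\,,\qquad
g=-\frac12\int_0^\pi h_1(\gamma_\phi',\gamma_\phi')\,d\xi\,,
\ee
while $A_0=1+O(|\epsilon|+|\mathbf y|)$. If $\epsilon\sqrt x$ and $\mathbf y\sqrt x$ stay bounded, these corrections change (\ref{uniform}) by $O(x^{-1/2})$. Using $\mathcal G=-2iF_1$ and $\mathbf X=\sqrt{2/x}\,u\,\mathbf n_\phi$, we obtain
\be\label{thin}
\Psi_0=\frac{x\,e^{ix}}{2\pi i}\int d^2X\,\exp\Big\{ix\Big[\tfrac12\mathbf X^2+\mathbf X\cdot\mathbf y-\epsilon\,g(\phi)\,|\mathbf X|\Big]\Big\}+O(x^{-1/2})\,.
\ee
This is the thin-lens diffraction integral~\cite{tn} for a scale-free isothermal lens~\cite{ew}, derived here from the exact wave with a controlled error. In that language $\Gamma$ is the ``cut'' of the lens. The strength of the defect enters only through $\epsilon\sqrt{\omega r}$. As this parameter tends to zero, the integral tends to the paraxial plane wave $e^{ix(1-\mathbf y^2/2)}$. The no-defect limit is therefore smooth at finite distance, and the ring is resolved only when $\omega r\gg\epsilon^{-2}$.

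The amplitude itself converges as a distribution. For a smooth test function $\varphi$ we have $\int f_0\varphi\,dA=(2\pi/\omega)(e^{-i\pi\hat\nu}\varphi)(p)$. As $\epsilon\to0$, the function $e^{-i\pi\hat\nu}\varphi$ converges in $L^2$, by strong resolvent convergence of $\hat\nu^2$. It stays bounded in the Sobolev space $H^2$, so it converges uniformly. For $h_0$ the operator $e^{-i\pi\hat\nu}$ is $-i$ times the antipodal map. Hence $f_0-(2\pi/i\omega)\,\delta_{\bar p}\to0$, with no prescription for $\delta(0)$.

\section{The exact optical theorem\label{sec:optical}}

We return to the classes (\ref{class}). Let $\sigma(\vartheta)$ be the integral of $|f|^2dA$ over all directions at distance greater than $\vartheta$ from $\Gamma$. We first omit the core and compute in two ways the quantity
\be
\Sigma(\tau)=\int|U(\pi-i\tau,y)|^2\,dA=\sum_ne^{-2\tau\nu_n}\,Y_n(p)^2\,,\qquad\tau\to0^+ .
\ee
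The second equality expresses unitarity, the phases $e^{-i\pi\nu_n}$ having dropped out.

The sum follows from the heat kernel expansion~\cite{ms},
\be
\sum_ne^{-u\nu_n^2}\,Y_n(p)^2=\frac1{4\pi u}+\frac1{4\pi}\Big(\frac{K(p)}3-\frac14\Big)+O(u)\,,
\ee
and the identity $e^{-2\tau\nu}=\pi^{-1/2}\tau\int_0^\infty u^{-3/2}e^{-\tau^2/u-u\nu^2}du$. The result is
\be\label{Sigma}
\Sigma(\tau)=\frac1{8\pi\tau^2}+\frac1{4\pi}\Big(\frac{K(p)}3-\frac14\Big)+O(\tau)\,.
\ee

To evaluate the integral, fix a collar $|\Delta|<\Delta_0$ and write in it $U=U_{\rm s}+U_{\rm r}$. Here $U_{\rm s}$ consists of enough terms of (\ref{ray}) for $U_{\rm r}$ to be $C^2$. With $z=\Delta+i\tau$, the reality of the $a_k$ gives
\be\label{square}
|U_{\rm s}|^2dA=\frac{d\Delta\,d\phi}{32\pi^2}\left[\frac{1+2a_1\Delta}{|z|^3}+\frac{\Lambda}{|z|}+\frac{2\,(a_1^2+a_1'-\Lambda)\,\tau^2}{|z|^3}+O(1)\right],
\ee
where $\Lambda=a_1^2+2a_2+2a_1'$ and all coefficients are evaluated on $\Gamma$. Over the collar,
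\be
\int\frac{d\Delta}{|z|^3}=\frac2{\tau^2}-\frac1{\Delta_0^2}+o(1)\,,\qquad
\int\frac{d\Delta}{|z|}=2\ln\frac1\tau+O(1)\,.
\ee
The bounded term in (\ref{square}), the term $|U_{\rm r}|^2$ and the exterior of the collar have finite limits by dominated convergence. So does the cross term, after one integration by parts in $\Delta$. Since (\ref{Sigma}) contains no logarithm, we conclude that
\be\label{nolog}
\oint\Lambda\,d\phi=0\,.
\ee

Now set $\tau=0$ and remove the strip $|\Delta|<\vartheta$ instead. The first term in the bracket of (\ref{square}) integrates to $\vartheta^{-2}-\Delta_0^{-2}$, the second drops out by (\ref{nolog}), and the third is absent. The bounded terms have the same limits as before. For the cross term we use that, for any $C^1$ function $B$,
\be\label{cross}
\int_{\vartheta<|\Delta|<\Delta_0}\frac{B\,d\Delta}{(\Delta+i0)^{3/2}}
=\int_{-\Delta_0}^{\Delta_0}\frac{B\,d\Delta}{(\Delta+i0)^{3/2}}+\frac{2(1+i)}{\sqrt\vartheta}\,B(0)+O(\sqrt\vartheta)\,.
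\ee
The integral on the right is again the limit found before. The constant terms of the two calculations therefore differ only by the contribution of the third term in (\ref{square}). Using (\ref{Sigma}) and $f_0=2\pi U/\omega$, we find that the constant term in $\sigma(\vartheta)$ is $C_h/\omega^2$, where
\be
C_h=\pi\Big(\frac{K(p)}3-\frac14\Big)-\frac12\oint\left(a_1^2+a_1'\right)d\phi\,.
\ee
Equation (\ref{transport}) with $k=1$, together with (\ref{jacobi}), gives
\be
a_1'=\frac K2+\frac{\kappa^2}4-\frac14+|J|^{-1/2}\,\partial_\phi\!\left(|J|^{-1}\partial_\phi|J|^{-1/2}\right).
\ee
An integration by parts then yields
\be\label{Ch}
C_h=\frac\pi3\,K(p)-\frac18\oint_\Gamma\left[2K+\kappa^2+4a_1^2-\frac{(\partial_\phi J)^2}{J^4}\right]d\phi\,.
\ee

Finally we restore the core, which adds $2\,{\rm Re}(f_0f_c^*)+|f_c|^2$ to the integrand. By (\ref{cross}) and (\ref{abs}), the constant term of this addition is $-\sigma_{\rm abs}$. Its $\vartheta^{-1/2}$ term combines with the previous one, and we obtain
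\be\label{optical}
\sigma(\vartheta)+\sigma_{\rm abs}=\frac{\pi}{4\omega^2\vartheta^2}
+\frac{2}{\omega\sqrt\vartheta}\,{\rm Re}\left[\mu\,e^{i\pi/4}\oint_\Gamma\sqrt{|J|}\,f_{\rm reg}^*\,d\phi\right]
+\frac{C_h}{\omega^2}+O(\sqrt\vartheta)\,,
\ee
as $\vartheta\to0$ for a fixed defect.

This is the optical theorem for a conical space-time. The total cross section is infinite, as stated in \cite{pusc,rcf}, but its leading divergence is the same for all shapes, charges and deficits, and there is no $1/\vartheta$ or $\ln\vartheta$ term. The interference term, which in flat space involves the forward amplitude, is located on the ring. The constant $C_h$ depends only on $h$ and $p$. Thus a non-absorbing core, however large, leaves the finite part of the elastic cross section unchanged, and an absorbing core lowers it by exactly $\sigma_{\rm abs}$. This last property parallels the generalized optical theorem of Coulomb scattering~\cite{ht}.

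For the space-time of \cite{mp}, Eqs.~(\ref{a1round}) and (\ref{Ch}) give
\be
C_h=-\pi\left[\frac1{6b^2}+\frac{\kappa^2}4+\frac1{16}\Big(\frac{\pi(1-b^2)}{b^2}-\kappa\Big)^2\right],\qquad\kappa=\frac1b\cot\frac\pi b\,.
\ee
As a check, consider the kernel (\ref{Ub}). It corresponds to replacing the constant $\frac14$ in $\hat\nu^2$ by $K/4$, which does not alter the form of (\ref{Ch}). With $a_1=-\kappa/4$ we predict $C_h=-\pi(K/6+5\kappa^2/16)$. In this case $f_{\rm reg}=0$ and
\be
|f|^2dA=\frac{\pi K\sin^2(\pi/b)}{4\omega^2}\,\frac{|dX|}{|X-\cos(\pi/b)|^3}\,,\qquad X=\cos(d/b)\,,
\ee
after integration over $\phi$. We integrate over $-1\le X\le1$, omitting the interval between the points $\cos[(\pi\pm\vartheta)/b]$. The result is $\omega^2\sigma(\vartheta)=\pi/(4\vartheta^2)-\pi(K/6+5\kappa^2/16)+O(\vartheta^2)$, as predicted.

\section{Conclusions and Outlook\label{sec:concl}}

We have shown that singular lensing requires neither spherical symmetry, nor a small deficit, nor a point-like core. For all the defects (\ref{class}) the amplitude diverges on one smooth simple curve. The shape of this curve reflects the anisotropy of the defect, and for a weak global monopole its mean length gives the topological charge. The two regularizations introduced in \cite{mp} are no longer needed: the no-defect limit is contained in (\ref{uniform}), and the content of unitarity is (\ref{optical}).

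The results also bear on the searches proposed in \cite{mp}. When the defect is illuminated by an extended wave, the intensity at finite distance is finite without any appeal to back reaction. By (\ref{contrast}) and (\ref{ringaxis}), the ring of a spherical monopole then appears as a band of weak fringes, and the large excess of particles lies on the axis.

Several questions remain open. We have not included spin or the Newtonian tail of a massive core. When $K-1$ changes sign the ring may develop cusps; Eq.~(\ref{uniform}) still holds in that case, but our derivation of (\ref{optical}) does not.

\begin{thebibliography}{99}

\bibitem{bv} M.~Barriola and A.~Vilenkin, Phys.\ Rev.\ Lett.\ {\bf 63}, 341 (1989).

\bibitem{mazur} P.~O.~Mazur and J.~Papavassiliou, Phys.\ Rev.\ D {\bf 44}, 1317 (1991).

\bibitem{lousto} C.~O.~Lousto, Class.\ Quant.\ Grav.\ {\bf 9}, 2417 (1992).

\bibitem{ren} H.~Ren, Phys.\ Lett.\ B {\bf 325}, 149 (1994).

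\bibitem{pitelli} J.~P.~M.~Pitelli, V.~S.~Barroso and M.~Richartz, Phys.\ Rev.\ D {\bf 96}, 105021 (2017) [arXiv:1711.03526].

\bibitem{mp} N.~E.~Mavromatos and J.~Papavassiliou, ``Singular lensing from the scattering on special space-time defects,'' arXiv:1712.03395.

\bibitem{rcf} \'A.~P.~Ribeiro, A.~M.~de~M.~Carvalho and C.~Furtado, arXiv:2611.24339.

\bibitem{pusc} W.~Puszkarz, gr-qc/9509060.

\bibitem{ct} J.~Cheeger and M.~Taylor, Commun.\ Pure Appl.\ Math.\ {\bf 35}, 275 and 487 (1982).

\bibitem{smysh} V.~P.~Smyshlyaev, Wave Motion {\bf 12}, 329 (1990); V.~M.~Babich, D.~B.~Dement'ev, B.~A.~Samokish and V.~P.~Smyshlyaev, SIAM J.\ Appl.\ Math.\ {\bf 60}, 536 (2000).

\bibitem{yang} M.~Yang, arXiv:2004.07030.

\bibitem{mz} R.~Melrose and M.~Zworski, Invent.\ Math.\ {\bf 124}, 389 (1996).

\bibitem{shanin} A.~V.~Shanin, ``Diffraction series on a sphere and conical asymptotics,'' in \emph{Days on Diffraction} (2011); A.~V.~Shanin and A.~I.~Korolkov, arXiv:1704.08857, Sec.~4.4, and references therein.

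\bibitem{jz} Q.~Jia and J.~Zhang, ``Pointwise dispersive estimates for Schr\"odinger and wave equation in a conical singular space,'' preprint (2024).

\bibitem{taira} K.~Taira, arXiv:2503.21527.

\bibitem{gibbons} G.~W.~Gibbons, ``Self-gravitating magnetic monopoles, global monopoles and black holes,'' arXiv:1109.3538.

\bibitem{watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.\ (Cambridge University Press, 1944).

\bibitem{ce} J.~Cheeger and D.~G.~Ebin, \emph{Comparison Theorems in Riemannian Geometry} (North-Holland, 1975), Chaps.~2 and 5.

\bibitem{horm} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, Vols.~I, III and IV (Springer, 1983--85), Secs.~7.7, 17.4 and 25.1.

\bibitem{zelditch} S.~Zelditch, arXiv:1107.0463.

\bibitem{tn} R.~Takahashi and T.~Nakamura, Astrophys.\ J.\ {\bf 595}, 1039 (2003).

\bibitem{ew} N.~W.~Evans and H.~J.~Witt, Mon.\ Not.\ Roy.\ Astron.\ Soc.\ {\bf 327}, 1260 (2001).

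\bibitem{ms} H.~P.~McKean and I.~M.~Singer, J.\ Diff.\ Geom.\ {\bf 1}, 43 (1967).

\bibitem{ht} J.~T.~Holdeman and R.~M.~Thaler, Phys.\ Rev.\ {\bf 139}, B1186 (1965).

\end{thebibliography}
\end{document}
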